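\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ee}{{\bf e}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}

\begin{document}
\title[Roots missed by the pole order filtration]
{Bernstein-Sato roots of hyperplane arrangements\\
missed by the pole order filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
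\begin{abstract}
For an indecomposable arrangement of $d$ hyperplanes in $n$ variables, $-n/d$ is now known to be a root of the Bernstein-Sato polynomial. We show that the cohomological and Archimedean strengthenings of this statement are false, already for reduced free arrangements of 4 variables: the volume form can be exact on the Milnor fiber, and $|f|^{2s}$ can be holomorphic at $-n/d$. So the pole order filtration does not detect all the roots supported at the origin. In 5 variables neither property is determined by the intersection lattice, even for free arrangements. We also give a combinatorial condition, allowing resonance, under which the volume form is not exact.
\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Let $f=\ell_1\cdots\ell_d$ define a central hyperplane arrangement in $\C^n$ with $n\ges 2$. Arrangements are assumed {\it reduced, essential, and indecomposable}. Set $F=f^{-1}(1)$, and let $\Om^n_k$ be the space of polynomial $n$-forms of degree $k$, where $\deg x_i=\deg\ddd x_i=1$. A form $\om\in\Om^n_k$ has a class $[\om]:=[\om/\ddd f]\in H^{n-1}(F,\C)$. For $\al=k/d\in(0,1)$, these classes make up the smallest piece
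$$P^{n-1}H^{n-1}(F,\C)_{\ee(-\al)}$$
of the pole order filtration on the monodromy eigenspace for $\ee(-\al):=e^{-2\pi i\al}$.
\sk
By \cite[Theorem 2]{Sa1}, the number $-\al$ is a root of the Bernstein-Sato polynomial $b_f(s)$ if this piece is nonzero. The converse holds provided that no $-\al-i$ $(i\in\N)$ is a root of a local Bernstein-Sato polynomial away from the origin. This is the reason for computing the pole order spectral sequence, whose degeneration for $n=4$ is studied in \cite{Sa3}, \cite{Sa4}.
\sk
The basic case is $k=n$, where $\Om^n_n$ is spanned by $\vol:=\ddd x_1\wedge\cdots\wedge\ddd x_n$. Budur, Musta\c t\u a, and Teitler \cite{BMT} conjectured that $b_f(-n/d)=0$. Special cases were obtained from two stronger properties. The first is $[\vol]\ne 0$, see \cite{BSY}, \cite{Wa}; it was proved by Xie and Yu \cite{XY} under a nonresonance hypothesis. The second is that the distribution $|f|^{2s}$ has a pole at $-n/d$; it was used by Shi and Zuo \cite{SZ} for generic multiplicities. The conjecture itself has recently been proved by Davis and Yang \cite{DY} and by Wu \cite{Wu}. We show that both stronger properties can fail, and that the pole order filtration can miss a root which occurs only at the origin.
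\msn
{\bf Theorem 1.} {\it Let $m\ges 3$, $k\ges 4$, and
$$f=x\,g(y,z)\,h(x{+}y,w),$$
where $g,h$ are reduced binary forms divisible by their first variables, with $\deg g=(k{-}1)m-1$ and $\deg h=m$. Then $f$ defines a free arrangement of degree $d=km$ in $\C^4$, and the following hold.
\sk\noindent
{\rm(a)} The number $-1/m$ is a root of $b_f(s)$, and of no local Bernstein-Sato polynomial away from the origin.
\sk\noindent
{\rm(b)} We have $P^3H^3(F,\C)_{\ee(-1/m)}=0$, that is, $[\om]=0$ for every $\om\in\Om^4_k$.
\sk\noindent
{\rm(c)} If $k=4$, then $|f|^{2s}$ is holomorphic at $s=-1/m=-n/d$.}
\ms
The smallest case has 12 hyperplanes, for instance
$$f=xy(x+y)(z^7-y^7)\bigl(w^2-(x+y)^2\bigr).$$
For $n\les 3$ we always have $[\vol]\ne 0$, see Remark~(2.2). With one more variable, the answer varies in a family with constant lattice.
\msn
{\bf Theorem 2.} {\it For $c\in\C\setminus\{0,1\}$, set $\ell=x-cy$ and
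$$f_c=xy(x-y)\ell\cdot z(z-\ell)\cdot w(w-\ell)\cdot\textstyle\prod_{i=1}^{17}(v-iy).$$
These are free arrangements of degree $25$ in $\C^5$, all with the same intersection lattice and the same Bernstein-Sato roots. The following are equivalent\,$:$
$$\text{\rm(i)}\ \ [\vol]=0,\qquad\text{\rm(ii)}\ \ |f_c|^{2s}\text{ is holomorphic at }-\tfrac15,\qquad\text{\rm(iii)}\ \ c=\tfrac12.$$}
\sk
Walther \cite{Wa} showed that the Bernstein-Sato roots of non-free arrangements are not combinatorial. For free arrangements they are combinatorial \cite{Ba}, and Theorem~2 says that the pole order filtration and the poles of $|f|^{2s}$ still are not. Roots which fail to be poles were known for other kinds of singularities, see \cite{DLY}.
\sk
To state a positive result, recall that an intersection $X$ of hyperplanes of the arrangement is a {\it dense edge} if the hyperplanes containing it form an indecomposable arrangement in $\C^n/X$. Let $\E$ be the set of nonzero dense edges, including the hyperplanes. For $X\in\E$, let $r_X$ be its codimension, and $d_X$ the number of hyperplanes containing it. For $a\in\C^d$, set $|a|=\sum_ia_i$ and $a_X=\sum_{\ell_i|_X=0}a_i$.
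\msn
{\bf Theorem 3.} {\it Set $c_X=\min(r_X,nd_X/d)$ if $nd_X/d\in\Z$, and $c_X=r_X$ otherwise. Then $[\vol]\ne 0$ if there is $b\in\R^d$ with
$$|b|=n,\qquad b_X<c_X\quad(X\in\E).
\leqno(1)$$
Such a $b$ exists if no $X\in\E$ satisfies $nd_X/d\in\{1,\dots,r_X{-}1\}$.}
\ms
Together with the construction behind Theorem~1, this gives a sharp threshold.
\msn
{\bf Corollary 1.} {\it A rational number $\al\in(0,1)$ equals $n/d$ for some free arrangement with $[\vol]=0$ if and only if $\al<1/2$.}
\ms
These results fall short of a necessary and sufficient condition for $[\vol]\ne 0$. By Theorem~2 no such condition can be combinatorial in general, and we do not know whether there is a combinatorial one for $n=4$.
\sk
Our examples are parallel connections. The product decomposition of their complements is due to Eschenbrenner and Falk \cite{EF}, and Denham and Suciu \cite{DS} used it to replace multiplicities by reduced arrangements. The point here is that the Jacobian of this decomposition can make the weight of a hyperplane zero or negative. The proof of Theorem~3 is in the spirit of \cite{XY}; what we add is the treatment of resonant edges.
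\sk
Section~1 relates both properties to twisted forms on the complement, and contains the proof of Theorem~3. Section~2 constructs the examples.
\bs\bs
\vbox{
\centerline{\bf 1. Twisted volume forms}
\bsn
In this section we express $[\vol]$ and the residue of $|f|^{2s}$ in terms of the projective complement, and prove Theorem~3.}
\msn
{\bf 1.1.~Twisted de Rham complexes.} Let $U=\PP^{n-1}\setminus\{f=0\}$. Choose coordinates with $x_1=\ell_1$, so that $U$ is an affine open subset of the chart $\{x_1=1\}=\C^{n-1}$. For $a\in\C^d$, write $\ell^{-a}=\prod_i\ell_i^{-a_i}$. We call a form in the algebraic twisted de Rham complex $(\Om^{\bullet}(U)\,\ell^{-a},\ddd)$ {\it exact} if it is a coboundary there.
\sk
Assume $a_i=k/d$ for all $i$. The projection $F\to U$ is a cyclic covering, and the twisted complex is an eigenspace of the algebraic de Rham complex of $F$. Let $\iota$ be the contraction with the Euler field. For $\om=G\,\vol\in\Om^n_k$, we have $\iota\om=d\cdot\om/\ddd f$ on $F$, and this is the pull-back of $f^{-k/d}\iota\om$. By Grothendieck's comparison theorem we get
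$$[\om]=0\iff\bigl(Gf^{-k/d}\bigr)\big|_{x_1=1}\,\ddd x_2\wedge\cdots\wedge\ddd x_n\ \text{ is exact on }U.
\leqno(1.1.1)$$
\sk
In one variable, exactness is easy to decide.
\msn
{\bf Lemma 1.1.} {\it Let $\Pi\in\C[u]$ have $p\ges 2$ roots, all simple, and let $0<\al<1$, $0\ne Q\in\C[u]$. Then $Q\,\Pi^{-\al}\ddd u$ is exact on a given nonempty Zariski open subset of $\{\Pi\ne 0\}$ if and only if
$$Q=G'\,\Pi+(1-\al)\,G\,\Pi'\quad\text{for some }G\in\C[u].
\leqno(1.1.2)$$
In this case $\deg Q=\deg G+p-1$. In particular, $\Pi^{-\al}\ddd u$ is not exact.}
\msn
{\it Proof.} A primitive can be written as $G\,\Pi^{1-\al}$ with $G$ rational, and this gives (1.1.2). Suppose $G$ has a pole of order $j>0$ at a point of $\C$. If $\Pi$ does not vanish there, the right-hand side of (1.1.2) has a pole of order $j+1$. Otherwise it has a pole of order $j$, since $1-\al-j\ne 0$. So $G$ is a polynomial. The degree formula follows from $\deg G+(1-\al)p\ne 0$.
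\msn
{\bf 1.2.~The residue of $|f|^{2s}$.} Let $\pi:Y\to\PP^{n-1}$ be obtained by blowing up the dense edges in order of increasing dimension. Then $D=Y\setminus U$ is a divisor with simple normal crossings, whose components $D_X$ are indexed by $\E$, see \cite{STV}. Along $D_X$ the Jacobian of $\pi$ has order $r_X-1$, and $\ell_i$ has order $1$ or $0$ according to whether it vanishes on $X$ or not.
\sk
With $x=(1,x_2,\dots,x_n)$ and $\ddd\lambda$ the Lebesgue measure, set
$$J(a)=\int_{\C^{n-1}}\textstyle\prod_i|\ell_i(x)|^{-2a_i}\,\|x\|^{2(|a|-n)}\,\ddd\lambda.
\leqno(1.2.1)$$
This is the integral of $\prod_i(|\ell_i|/\|x\|)^{-2a_i}$ for the Fubini-Study measure on $\PP^{n-1}$.
\msn
{\bf Lemma 1.2.} {\it {\rm(i)} The integral $J(a)$ converges if ${\rm Re}\,a_X<r_X$ for all $X\in\E$. It extends meromorphically to $\C^d$, with poles only where $a_X\in r_X+\N$ for some $X\in\E$.
\sk\noindent
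{\rm(ii)} There is $b\in\Q^d$ with $|b|=n$ and $b_X<r_X$ for all $X\in\E$.
\sk\noindent
{\rm(iii)} Set $\al=n/d$, and assume $\al d_X\notin r_X+\N$ for all $X\in\E$. Then $|f|^{2s}$ has at most a simple pole at $-\al$, with residue $\frac{\pi}{d}J(\al,\dots,\al)\,\delta_0$.}
\msn
{\it Proof.} The distribution $|z|^{2t}$ on $\C$ has simple poles at $t=-1,-2,\dots$ and no others, and its residue at $-1$ is $\pi\delta_0$. In local coordinates on $Y$, the integrand of $J$ is $\prod_j|z_j|^{2(r_{X_j}-a_{X_j}-1)}$ times a smooth function depending holomorphically on $a$. This gives (i).
\sk
For (ii), let $b$ be the average of the indicator vectors of all the bases contained in $\{\ell_1,\dots,\ell_d\}$. Then $|b|=n$ and $b_X\les r_X$. If $b_X=r_X$, every basis has exactly $n-r_X$ members not vanishing on $X$. The $\ell_i$ not vanishing on $X$ then span a space of dimension $n-r_X$, and this contradicts the indecomposability.
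\sk
For (iii), we pull back to the total space of $\pi^*\OO(-1)$, which is proper and birational over $\C^n$. With $t$ a fiber coordinate, $|f|^{2s}\ddd\lambda$ is locally
$$|t|^{2(ds+n-1)}\textstyle\prod_j|z_j|^{2(d_{X_j}s+r_{X_j}-1)}$$
times a smooth density depending holomorphically on $s$. By hypothesis only the first factor has a pole at $-\al$. Since $\{t=0\}$ is mapped to the origin, the pole is at most simple, and the residue is a multiple of $\delta_0$. The constant is obtained from a radial test function $\phi(\|x\|)$, for which
$$\int_{\C^n}|f|^{2s}\phi\,\ddd\lambda=J(-s,\dots,-s)\int_{\C}|t|^{2(ds+n-1)}\phi(|t|)\,\ddd\lambda.$$
Lemma~(1.2) is thus proved.
\ms
For $n=2$ and the three points $0,1,\infty$, the function $J$ is the complex beta integral. With $\gamma(t):=\Gamma(t)/\Gamma(1-t)$, we have the classical formula
$$J(a_1,a_2,a_3)=\pi\,\gamma(1-a_1)\,\gamma(1-a_2)\,\gamma(1-a_3)\qquad(|a|=2).
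\leqno(1.2.2)$$
\msn
{\bf 1.3.~Proof of Theorem 3.} We use two standard results on the pair $(Y,D)$.
\sk\noindent
(A) Let $M$ be a line bundle which is $\Q$-linearly equivalent to $\sum_X\delta_XD_X$ with $\delta_X\in\Q\cap(0,1)$ for all $X$. Since $U$ is affine, we have $H^q(Y,\Om^p_Y(\log D)\otimes M^{-1})=0$ for $p+q\ne n-1$, see \cite[Theorem 6.2]{EV}.
\sk\noindent
(B) If no residue of a flat logarithmic connection on a line bundle is a positive integer, then the hypercohomology of its logarithmic de Rham complex maps isomorphically to the de Rham cohomology of its restriction to $U$, see \cite[II, 3.13--14 and 6.2]{De}.
\sk
Set $a_i=n/d$ for all $i$. The inequalities in (1) are strict, and no $b_X$ is constant on $\{|b|=n\}$. So we may assume $b\in\Q^d$ and $b_X\notin\Z$ for all $X\in\E$. Define
$$M=\pi^*\OO(-n)\otimes\OO_Y\bigl(\textstyle\sum_X\lceil b_X\rceil D_X\bigr).$$
The divisor $\sum_Xb_XD_X$ is the pull-back of a $\Q$-divisor of degree $n$. Hence (A) applies with $\delta_X=\lceil b_X\rceil-b_X$.
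\sk
A local section of $M^{-1}$ is a homogeneous rational function $G$ of degree $n$, having order at least $\lceil b_X\rceil$ along each $D_X$ and no other poles. Differentiating $G\ell^{-a}$ defines a flat logarithmic connection on $M^{-1}$, whose de Rham complex over $U$ is the twisted complex of (1.1). Its residue along $D_X$ is $\lceil b_X\rceil-a_X$. If $a_X\in\Z$, then $b_X<a_X$ by (1), and the residue is at most $0$. Otherwise the residue is not an integer. So (B) applies.
\sk
By (A), the spectral sequence from Hodge to de Rham cohomology of this connection is concentrated in total degree $n-1$. Together with (B), this gives an injection
$$H^0\bigl(Y,\Om_Y^{n-1}(\log D)\otimes M^{-1}\bigr)\hookrightarrow H^{n-1}\bigl(\Om^{\bullet}(U)\,\ell^{-a}\bigr).
\leqno(1.3.1)$$
As a section of $\Om^{n-1}_Y(\log D)\otimes\pi^*\OO(n)$, the form $\iota\,\vol$ has order $r_X$ along $D_X$, and $r_X\ges\lceil b_X\rceil$ by (1). It is therefore a nonzero element of the source of (1.3.1), and $[\vol]\ne 0$ by (1.1.1).
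\sk
Under the last hypothesis of Theorem~3 we have $c_X=r_X$ for all $X$, and Lemma~(1.2)(ii) provides $b$. This completes the proof of Theorem~3.
\bs\bs
\vbox{
\centerline{\bf 2. Construction of the examples}
\bsn
In this section we prove Theorems 1, 2 and Corollary 1 by attaching pencils to an arrangement of rank 2. We end with examples of a different kind.}
\msn
{\bf 2.1.~Attaching pencils.} Let $L_1=y,L_2,\dots,L_q$ be pairwise nonproportional linear forms in $x,y$ with $q\ges 3$. We call them the {\it base}. For $\nu=1,\dots,n-2$, choose a new variable $w_\nu$, an index $i(\nu)\in[1,q]$, and distinct numbers $u_{\nu,1},\dots,u_{\nu,p_\nu}$ with $p_\nu\ges 2$. Set
$$f=L_1\cdots L_q\,\textstyle\prod_\nu h_\nu\quad\text{with}\quad h_\nu=\prod_{j=1}^{p_\nu}(w_\nu-u_{\nu,j}L_{i(\nu)}).
\leqno(2.1.1)$$
We say that $L_{i(\nu)}h_\nu$ is a {\it pencil attached to} $L_{i(\nu)}$. The base and the pencils are indecomposable of rank 2, and each pencil shares a hyperplane with the base. So $f$ is essential and indecomposable.
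\sk
The arrangement is free. Indeed, take a basis of the logarithmic vector fields of the base, and extend each member $\theta$ by $\theta(w_\nu)=w_\nu\,\theta(L_{i(\nu)})/L_{i(\nu)}$. Together with the $h_\nu\,\dd/\dd w_\nu$, these are $n$ logarithmic vector fields whose determinant is a nonzero constant multiple of $f$. So K.~Saito's criterion applies, see \cite[Theorem 4.19]{OT}.
\sk
The set of hyperplanes containing an edge includes either all members of a given pencil or at most one, and likewise for the base. Conversely, any set with this property comes from an edge. So the lattice depends only on $q$, the $i(\nu)$, and the $p_\nu$. If such a set includes exactly one factor of $h_\nu$, this factor splits off, since no other member involves $w_\nu$. The dense edges other than hyperplanes therefore correspond to
$$\aligned&\text{the base together with any set of pencils, or}\\&\text{a nonempty set of pencils attached to the same }L_i.\endaligned
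\leqno(2.1.2)$$
\sk
In the chart $y=1$, put $u_\nu=w_\nu/L_{i(\nu)}$. This gives an isomorphism
$$U=U_0\times\textstyle\prod_\nu U_\nu,$$
where $U_0$ is the projective complement of the base, and $U_\nu=\C\setminus\{u_{\nu,j}\}_j$. Take a weight vector $a=(a_i,a_{\nu,j})$ with $|a|=n$, and define the {\it effective weights} of the base by
$$a'_i=a_i+\textstyle\sum_{i(\nu)=i}\bigl(\sum_ja_{\nu,j}-1\bigr).
\leqno(2.1.3)$$
Their sum is 2. Since $\ddd w_\nu\equiv L_{i(\nu)}\ddd u_\nu$ modulo $\ddd x$, we have
$$\ell^{-a}\,\ddd x\wedge\textstyle\bigwedge_\nu\ddd w_\nu=\Bigl(\prod_iL_i^{-a'_i}\,\ddd x\Bigr)\wedge\bigwedge_\nu\Bigl(\prod_j(u_\nu-u_{\nu,j})^{-a_{\nu,j}}\,\ddd u_\nu\Bigr).
\leqno(2.1.4)$$
Let $J_0$, $J_\nu$ be the functions (1.2.1) for $U_0$, $U_\nu$. Let $a^{(\nu)}$ consist of the weights $a_{\nu,j}$ at the $u_{\nu,j}$ and the weight $2-\sum_ja_{\nu,j}$ at infinity.
\msn
{\bf Proposition 2.1.} {\it {\rm(i)} Let all the entries of $a$ be $n/d$. Then $[\vol]=0$ if and only if $\prod_iL_i^{-a'_i}\,\ddd x$ is exact on $U_0$.
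\sk\noindent
{\rm(ii)} On $\{|a|=n\}$ we have the identity of meromorphic functions}
$$J(a)=J_0(a')\,\textstyle\prod_\nu J_\nu(a^{(\nu)}).
\leqno(2.1.5)$$
\msn
{\it Proof.} By Lemma~(1.1), the factors of (2.1.4) indexed by $\nu$ are not exact. So (i) follows from (1.1.1) and the K\"unneth formula. By Lemma~(1.2), the integral $J$ converges on a nonempty open subset of $\{|a|=n\}$. There (2.1.5) follows from (2.1.4) and Fubini's theorem, and it holds everywhere by analytic continuation. Proposition~(2.1) is thus proved.
\ms
We also need the theorem of Bath \cite{Ba} that, for a reduced free central arrangement, the roots of $b_f(s)$ are exactly the numbers
$$-j/d_X\quad(j\in\Z,\ \ r_X\les j\les 2d_X-r_X),
\leqno(2.1.6)$$
where $X$ runs over all dense edges, including the origin if it is dense. Localizations of free arrangements are free. So the local roots at a point are given by the dense edges through that point.
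\msn
{\bf 2.2.~Proof of Theorem 1.} Up to a constant, $f$ has the form (2.1.1), with base $y,x,x{+}y$ and with pencils attached to $y$ and $x{+}y$. Set $e=\deg g=(k{-}1)m-1$. By (2.1.2), the pairs $(r_X,d_X)$ for $X\in\E$ are
$$(1,1),\quad(2,3),\quad(2,m),\quad(2,e),\quad(3,m{+}2),\quad(3,e{+}2).$$
We have $m\ges 3$ and $e\equiv-1$ mod $m$. So $m$ divides $d_X$ only if $d_X=m$, and then $r_X=2$. Hence
$$d_X/m\notin r_X+\N\quad(X\in\E).
\leqno(2.2.1)$$
Since $1/m=k/d$ with $4\les k\les 2d-4$, the assertion (a) follows from (2.1.6) and (2.2.1).
\sk
For (b), set $y=1$ and $w=(x{+}1)u$. Then $h(x{+}1,w)=(x{+}1)^mh(1,u)$. The resulting factor $(x{+}1)^{-1}$ in $f^{-1/m}$ cancels the Jacobian. So the form in (1.1.1) is, up to a constant,
$$\textstyle\sum_{j\ges 0}\,x^{j-1/m}\,\ddd x\wedge\eta_j,\qquad\eta_j=G_j(z,u)\bigl(g(1,z)h(1,u)\bigr)^{-1/m}\ddd z\wedge\ddd u,$$
where the sum is finite and the $G_j$ are polynomials. The $\eta_j$ are closed, and a primitive is
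$$\sum_{j\ges 0}\,\frac{x^{j+1-1/m}}{j+1-1/m}\,\eta_j\ \in\ \Om^2(U)\,f^{-1/m}.$$
This proves (b).
\sk
For (c), let $k=4$, and let all weights be $\al=1/m$. The effective weights of $x$, $x{+}y$, $y$ are respectively
$$\al,\qquad m\al-1=0,\qquad e\al-1=2-\al.$$
The weights at infinity of the two pencils are $2\al-1$ and $1+\al$. None of these numbers is a positive integer. So all the factors in (2.1.5) are holomorphic at this point by Lemma~(1.2)(i). The factor $J_0$ vanishes by (1.2.2), since $\gamma(1)=0$. Hence $J(\al,\dots,\al)=0$, and (c) follows from (2.2.1) and Lemma~(1.2)(iii). This completes the proof of Theorem~1.
\msn
{\bf Remark 2.2.} No nonzero linear vector field annihilates an indecomposable $f$. Indeed, the $\ell_i$ would be eigenvectors, all with the same eigenvalue by indecomposability, and this eigenvalue would be $0$. So $\vol$ is always nonzero in the $E_2$-term of the pole order spectral sequence. For $n=3$ that sequence degenerates at $E_2$ (see \cite{Sa2}), and hence $[\vol]\ne 0$. For $n=2$ this follows from Lemma~(1.1). In Theorem~1 with $k=4$, the class must be killed later, and by the $E_3$-degeneration in \cite[Theorem 1]{Sa4} it is killed by $\ddd_2$.
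\msn
{\bf 2.3.~Proof of Theorem 2.} Here the base is $y,x,x{-}y,\ell$. Two pencils with $p_\nu=2$ are attached to $\ell$, and one with $p_\nu=17$ is attached to $y$. By (2.1) the arrangement is free, and its lattice is independent of $c$. So are its roots, by (2.1.6).
\sk
Let all weights be $n/d=1/5$. The effective weights of $x$, $x{-}y$, $\ell$, $y$ are respectively
$$\tfrac15,\qquad\tfrac15,\qquad\tfrac15+2\bigl(\tfrac25-1\bigr)=-1,\qquad\tfrac15+\bigl(\tfrac{17}5-1\bigr)=\tfrac{13}5.$$
So the form on the base is $(x-c)\,\Pi^{-1/5}\ddd x$ with $\Pi=x(x-1)$. By Lemma~(1.1), it is exact if and only if $x-c$ is a constant multiple of $\Pi'=2x-1$. Proposition~(2.1)(i) now gives the equivalence of (i) and (iii).
\sk
By (2.1.2), the numbers $d_X$ for $X\in\E$ are $1,3,4,5,6,8,18,21,23$. The only multiple of 5 belongs to the union of the two pencils attached to $\ell$, where $d_X/5=1<3=r_X$. So Lemma~(1.2)(iii) applies, and (ii) is equivalent to $J(\frac15,\dots,\frac15)=0$.
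\sk
All the factors in (2.1.5) are holomorphic at this point, since no weight occurring in them is a positive integer. The pencil with $p_\nu=17$ contributes a convergent integral of a positive function. By (1.2.2), each of the other two contributes
$$B:=\pi\,\gamma\bigl(\tfrac45\bigr)^2\gamma\bigl(-\tfrac35\bigr)\ne 0.$$
It remains to calculate $J_0$. For $Q\in\C[x,\bar x]$ and ${\rm Re}\,t\gg 0$, set
$$I_t(Q)=\int_\C Q\,|\Pi|^{-2/5}(1+|x|^2)^{-t}\,\ddd\lambda.$$
Expanding at infinity and integrating over the angle, we see that $I_t(Q)$ extends meromorphically in $t$ with poles only in $\frac35+\Z$. Varying the weight at infinity in (1.2.1) gives
$$J_0(a')=I_0\bigl(|x-c|^2\bigr),\qquad I_0(1)=B.$$
For $Q\in\C[\bar x]$, we have $\dd_x\bigl(\Pi\,Q\,|\Pi|^{-2/5}\bigr)=\frac45\,\Pi'Q\,|\Pi|^{-2/5}$. Integration by parts then yields
$$\tfrac45\,I_t(\Pi'Q)=t\,I_{t+1}(\bar x\,\Pi\,Q).$$
There are no contributions from $x=0,1$, since $\Pi\,|\Pi|^{-2/5}$ tends to $0$ there. Setting $t=0$, we find that $I_0$ vanishes on $(x-\frac12)\,\C[\bar x]$. By conjugation it also vanishes on $(\bar x-\frac12)\,\C[x]$. Hence
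$$J_0(a')=\bigl|c-\tfrac12\bigr|^2B.$$
So (ii) and (iii) are equivalent, and Theorem~2 follows.
\msn
{\bf 2.4.~Proof of Corollary 1.} Assume first that $f$ is free with $n/d\ges\frac12$. For $X\in\E$, the arrangement in $\C^n/X$ is free and indecomposable. By the argument in Remark~(2.2), exactly one of its exponents is 1, and the others are at least 2. Their sum is $d_X$. Hence
$$nd_X/d\ges(2r_X-1)/2>r_X-1,$$
and $[\vol]\ne 0$ by Theorem~3.
\sk
Conversely, write $\al=j/m$ with $j\ges 3$ and $m\ges 2j+1$, not necessarily in lowest terms. Take the base $y,x,x{+}y$. Attach $j$ pencils to $x{+}y$ with $\sum p_\nu=m-1$, and $j-2$ pencils to $y$ with $\sum p_\nu=m-2$. This can be done with all $p_\nu\ges 2$. Then $n=2j$ and $d=2m$. The effective weight of $x{+}y$ is $m\al-j=0$. So the form on the base is $x^{-\al}\ddd x$, which is exact. Proposition~(2.1)(i) gives $[\vol]=0$, and Corollary~1 follows.
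\msn
{\bf 2.5.~Highly connected examples.} The vanishing of $[\vol]$ is not restricted to parallel connections. The next examples come from the conformal invariance of integrals over points of $\PP^1$, which is familiar from Selberg and Feynman integrals.
\msn
{\bf Proposition 2.5.} {\it For any $r\ges 3$, there is an $r$-connected graph whose graphic arrangement satisfies $[\vol]=0$.}
\msn
{\it Proof.} Set $k=2r+2$ and $n=k+2$. Remove $r$ disjoint edges from the complete graph on $\{2,\dots,n\}$. Join $r-1$ of their endpoints to a new vertex $0$, and the other $r+1$ to a new vertex $1$. Finally join $0$ and $1$. The graph remains connected after deleting any $r-1$ vertices. The vertices $0$ and $1$ have degrees $r$ and $r+2$, and all the others have degree $k$. So $d=nk/2$, and $\al:=n/d=2/k$.
\sk
Let $f=\prod(x_i-x_j)$, the product being taken over the edges, with $x_0=0$. Since $x_1$ divides $f$, we can work in the chart $x_1=1$. Put
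$$\eta=f^{-\al}\,\ddd x_2\wedge\cdots\wedge\ddd x_n,\qquad\xi=\textstyle\sum_{i\ges 2}\,x_i(x_i-1)\,\dd/\dd x_i.$$
For every edge we have $\xi(x_i-x_j)=(x_i+x_j-1)(x_i-x_j)$. Hence
$$\ddd(\iota_\xi\eta)=\Bigl(\textstyle\sum_{i\ges 2}(2x_i-1)-\al\bigl(k\sum_{i\ges 2}x_i+r+2-d\bigr)\Bigr)\eta=-\dfrac{\eta}{r+1}.$$
So $\eta$ is exact, and Proposition~(2.5) follows from (1.1.1).

\end{document}
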